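\documentclass[10pt]{article}
\usepackage{amsmath}

\title{Maximum time-reversal violating rotation of the polarization plane of light in a gas placed in an electric field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest $P,T$-odd rotation per absorption length allowed by linear optics near an isolated line is found in closed form. For a Stark-induced transition it is reached at a definite detuning outside the Doppler profile. It is practically independent of the applied field and exceeds the known limit for rotation due to atomic EDM by orders of magnitude. For the $6S_{1/2}\to7S_{1/2}$ transition in cesium, with background loss due to Rayleigh scattering, the angle is about 1500 times the earlier estimate. For ytterbium ($\lambda=408$ nm) the estimated angle is about 40 times that calculated for mercury vapor at the same field and path length. The quantum limit of sensitivity and the cancellation of the magnetic background are discussed.
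\end{abstract}

\section{Introduction}
Searches for electric dipole moments (EDM) are among the most sensitive tests of time reversal invariance. Experiments with ThO \cite{ACME} and HfF$^+$ \cite{JILA} restrict the electron EDM to $|d_e|<1.1\cdot10^{-29}\,e$\,cm and $|d_e|<4.1\cdot10^{-30}\,e$\,cm respectively.

The same interactions rotate the polarization plane of light that travels through a gas along an electric field $\vec E$. Two mechanisms are known. One is the splitting of magnetic sub-levels by the atomic EDM \cite{Zel,SF}. The other is the interference of $PT$-odd and Stark-induced transition amplitudes \cite{Bar}. Baryshevsky and Matsukevich \cite{BM} evaluated both for the $6s_{1/2}\to7s_{1/2}$ line of cesium, at a detuning of about one Doppler width. For $E=10$ kV/cm and $d_e=4\cdot10^{-27}\,e$\,cm they found $0.6\cdot10^{-12}$ rad in two absorption lengths.

Later work by Chubukov, Labzowsky, Skripnikov and co-workers \cite{CL,Hg,beam1,beam2} developed the first mechanism. In the wing of a line the rotation per absorption length saturates at
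\begin{equation}
\Phi_{\rm EDM}=\delta/\Gamma ,
\label{old}
\end{equation}
where $\delta\propto d_eE$ is the $PT$-odd shift of the line and $\Gamma$ is its homogeneous width. For that mechanism no choice of detuning or column density gives more \cite{beam1}. For mercury vapor, with $E=100$ kV/cm, a path of 100 km and $d_e=1.1\cdot10^{-29}\,e$\,cm, the angle is about $10^{-13}$ rad. Vapors of Cs, Tl, Pb and Ra are rated as equally favorable \cite{Hg}. Much larger angles are calculated for cold beams \cite{beam1,beam2}. The advantage of line wings is also familiar from $P$-odd optical rotation \cite{Kh,Bougas}.

In this paper the two mechanisms are optimized together. We show that for any hyperfine structure, velocity distribution and detuning the rotation per absorption length obeys
\begin{equation}
|\Phi|\le\Phi_{\max}=\frac{\delta+\sqrt{\delta^2+4p^2E_*^2}}{2\Gamma},
\qquad
E_*=\sqrt{\frac{2\pi k\Gamma}{\sigma_0}},
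\label{main}
\end{equation}
and that this value can be reached. Here $p$ is the $PT$-odd transition amplitude, $k$ is the wave number, $\sigma_0$ is the cross section of nonresonant loss, and $\hbar=1$. Equation (\ref{old}) is the case $p=0$. On a Stark-induced line the applied field is in effect replaced by $E_*$, which can be as large as 29 MV/cm in cesium.

\section{$PT$-odd mixing}
Consider a nonpolarized gas of density $N$, with light traveling along $\vec E$. Reflection in a plane containing $\vec E$ exchanges the circular polarizations and reverses the $PT$-odd interaction $H_T$. To first order in $H_T$ the refraction indices are therefore $n_\pm=1+2\pi N(\chi\pm\chi^{PT})$. Apart from a common phase, a path $l$ multiplies the two amplitudes by
\begin{equation}
t_\pm=e^{-x/2\pm i\Phi x},\qquad
x=4\pi kNl\,{\rm Im}\,\chi,\qquad
\Phi=\frac{\chi^{PT}}{2\,{\rm Im}\,\chi}.
\label{Phi}
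\end{equation}
Here $x$ is the number of absorption lengths. The rotation angle is $\phi=x\,{\rm Re}\,\Phi$, and ${\rm Im}\,\Phi$ describes circular dichroism.

A three-level atom shows the origin of the enhancement. Let the ground state have $J=0$, and let levels 1 and 2 have $J=1$ and opposite parities. Only level 1 has an $E1$ amplitude, $d$, to the ground state. For $m=\pm1$ the matrix element between the levels can be written as $D\pm W$, where $D\propto E$ is the Stark term, $W$ comes from $H_T$, and both are real. At $W=0$ a light field of unit amplitude excites the amplitudes $\psi_{1,2}$ given by
\begin{equation}
(E_1-\omega-\tfrac i2\Gamma_1)\psi_1+D\psi_2=d,\qquad
D\psi_1+(E_2-\omega-\tfrac i2\Gamma_2)\psi_2=0,
\label{three}
\end{equation}
and $\chi=d\psi_1$. Multiplying these equations by $\psi_1^*$ and $\psi_2^*$ and adding, we find $2\,{\rm Im}\,\chi=\Gamma_1|\psi_1|^2+\Gamma_2|\psi_2|^2$. The matrix of the system is symmetric, so the first order correction is $\chi^{PT}=-2W\psi_1\psi_2$. Hence
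\begin{equation}
|\Phi|=\frac{2|W\psi_1\psi_2|}{\Gamma_1|\psi_1|^2+\Gamma_2|\psi_2|^2}
\le\frac{|W|}{\sqrt{\Gamma_1\Gamma_2}} .
\end{equation}
Equality holds when $|\psi_2/\psi_1|^2=\Gamma_1/\Gamma_2$. For $D^2\gg\Gamma_1\Gamma_2$ the second equation of (\ref{three}) gives this ratio at $|E_2-\omega|=|D|\sqrt{\Gamma_2/\Gamma_1}$.

The EDM shift of a level contains the small factor $D/(E_1-E_2)$, while this maximum does not. The parity mixing of the state excited by the light is set by the light frequency, so a weak field can be compensated by tuning.

Let us now take an arbitrary isolated line $g\to e$. Denote by $H_g$ and $H_e$ the Hamiltonians of the two groups of sub-levels, with hyperfine structure and Stark shifts included. Denote by $V_g$ and $V_e$ the EDM interactions within these groups, including the elements that mix hyperfine states. The transition amplitudes for polarization $+$ form a matrix $A+P$, where $A$ is $PT$-even and $P$ is of first order in $H_T$. For such matrices we define
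\begin{equation}
(X,Y)=\frac{{\rm Tr}\,X^\dagger Y}{n_g},\qquad
{\cal L}X=H_eX-XH_g,\qquad
{\cal V}X=V_eX-XV_g ,
\end{equation}
where $n_g$ is the number of equally populated ground sub-levels. Both ${\cal L}$ and ${\cal V}$ are Hermitian with respect to this product. An atom with velocity $v_z$ has the polarizability
\begin{equation}
\chi_+=\chi_0+\frac{ib}{2}+
\Bigl(A+P,\;\bigl[{\cal L}+{\cal V}-\omega+kv_z-\tfrac i2\Gamma\bigr]^{-1}(A+P)\Bigr).
\label{chi}
\end{equation}
In the eigenbases of $H_g+V_g$ and $H_e+V_e$ the last term is the usual sum over sub-levels, as used in \cite{BM,Hg}.

The first two terms describe the background, with $\chi_0$ real and $b=\sigma_0/2\pi k$. The cross section $\sigma_0$ includes all nonresonant loss per atom, for instance loss at mirrors. In a dilute gas it is at least the Rayleigh cross section
\begin{equation}
\sigma_R=\frac{8\pi}{3}k^4\chi_0^2 .
\label{Ray}
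\end{equation}
The background is absent from the formulas of \cite{BM,Hg}. We shall see that it fixes the optimum.

Equation (\ref{chi}) assumes weak light and a Lorentzian homogeneous profile. It omits terms of relative order $\Delta/\Delta E$, where $\Delta$ is the detuning and $\Delta E$ is the distance to other levels. It also omits the interference of Rayleigh scattering with elastic scattering by the line. By the Schwarz inequality this changes the absorption by a fraction of at most $\sqrt{\Gamma_{el}/\Gamma}$, where $\Gamma_{el}$ is the rate of direct decay $e\to g$. Both corrections are below 1\% in our examples.

\section{Maximum rotation due to mixing and atomic EDM}
Put
\[
G=[{\cal L}-\omega+kv_z-\tfrac i2\Gamma]^{-1},\qquad
y=\|GA\|,\qquad p=\|P\|,\qquad \delta=\|{\cal V}\| .
\]
Thus $\delta$ is the largest difference, in modulus, between the EDM shifts of an upper and a lower sub-level. Since $G-G^\dagger=i\Gamma G^\dagger G$, the zeroth order of (\ref{chi}) gives
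\begin{equation}
2\,{\rm Im}\,\chi=b+\Gamma y^2 .
\label{abs}
\end{equation}
The first order gives
\begin{equation}
\chi^{PT}=(P,GA)+(G^\dagger A,P)-(G^\dagger A,{\cal V}GA).
\label{first}
\end{equation}
The first two terms describe interference of amplitudes. The last describes level splitting and hyperfine mixing by the atomic EDM.

The operators $G$ and $G^\dagger$ commute, so $\|G^\dagger A\|=y$. The Schwarz inequality then yields
\begin{equation}
|\chi^{PT}|\le 2py+\delta y^2 .
\label{schwarz}
\end{equation}
Because $b=\Gamma/E_*^2$, the quantity $\Phi_{\max}$ of (\ref{main}) satisfies $b\,\Phi_{\max}(\Gamma\Phi_{\max}-\delta)=p^2$. For every $y$ it follows that
\begin{equation}
\Phi_{\max}(b+\Gamma y^2)-2py-\delta y^2
=b\,\Phi_{\max}\Bigl(1-\frac{py}{b\,\Phi_{\max}}\Bigr)^2\ge0 .
\label{square}
\end{equation}
Equations (\ref{abs}), (\ref{schwarz}) and (\ref{square}) give $|\chi^{PT}|\le2\Phi_{\max}\,{\rm Im}\,\chi$ for each velocity. This inequality survives averaging over any velocity distribution, which proves (\ref{main}). The bound covers rotation and dichroism together.

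To see that it cannot be lowered, take a Stark-induced transition $J=0\to1$ in an atom without nuclear spin. Then $A=a=\beta E$, where $\beta$ is the vector transition polarizability. The amplitude $P=\pm p$ and the shift ${\cal V}=\pm\delta$ are real numbers. Let the detuning $\Delta=\omega_0-\omega$ lie in the Lorentzian wing, far outside the Doppler profile. Then $y=a/|\Delta|$, and $\Phi$ is real.

The interference term in (\ref{first}) is odd in $\Delta$ and the EDM term is even. On one side of the line they add, and there (\ref{schwarz}) is an equality. The square in (\ref{square}) vanishes at
\begin{equation}
|\Delta|=\frac{ap}{b\,\Phi_{\max}} .
\label{opt}
\end{equation}
The rotation per absorption length therefore tends to $\Phi_{\max}$ as soon as the field is strong enough to put this detuning in the wing.

\section{Estimates}
For a Stark-induced line $\delta\sim pE$. If $E\ll E_*$, equations (\ref{main}) and (\ref{opt}) become
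\begin{equation}
\Phi_{\max}=\frac{pE_*}{\Gamma},\qquad
|\Delta|=\Delta_*\equiv\beta EE_* .
\label{simple}
\end{equation}
At this detuning the line and the background absorb equally. The applied field determines the position of the maximum but not its height. The gain over (\ref{old}) is $pE_*/\delta\sim E_*/E$. The gain over the value $\Phi\sim p/\beta E$ found in \cite{BM} is of order $\Delta_*/\Gamma$.

Let us include the Doppler width $\Delta_D$ and the hyperfine structure. In the examples below the matrix $P$ is a real multiple of $A$. Let the components of the line have detunings $\Delta_i$ and relative strengths $w_i$, with $\sum w_i=1$. Averaging (\ref{abs}) and (\ref{first}) over the Maxwell distribution, and leaving out the small EDM term, we obtain
\begin{equation}
|{\rm Re}\,\Phi|=\eta\,\frac{pE_*}{\Gamma},\qquad
\eta=\frac{2\Delta_*|S_1|}{1+\Delta_*^2S_2},
\label{eta}
\end{equation}
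\[
S_1=\sum_i\frac{w_i\,g(u_i,v)}{\Delta_D},\qquad
S_2=\sum_i\frac{w_i\,f(u_i,v)}{v\Delta_D^2}.
\]
Here $u_i=\Delta_i/\Delta_D$, $v=\Gamma/2\Delta_D$, and $g$, $f$ are the dispersive and absorptive Voigt functions \cite{Kh}. For large $u$ and small $v$,
\begin{equation}
g\simeq\frac1u\Bigl(1+\frac1{2u^2}+\frac{3}{4u^4}\Bigr),\qquad
f\simeq\sqrt\pi\,e^{-u^2}+\frac v{u^2}\Bigl(1+\frac3{2u^2}+\frac{15}{4u^4}\Bigr).
\label{voigt}
\end{equation}

Whatever the field, $\eta\le|S_1|/\sqrt{S_2}$. For a single component this equals $|g|\sqrt{v/f}$, which is of order $\sqrt v$ at $u\sim1$ and tends to 1 in the wing. Lowering the field at the detuning used in \cite{BM} thus cannot give the maximum.

For very narrow lines $E_*$ is small. For the thallium beam of \cite{beam1}, with $\Gamma=4$ s$^{-1}$ and $\sigma_0=1/Nl=10^{-22}$ cm$^2$, it is about 1 kV/cm. In such cases (\ref{main}) shows that interference of amplitudes cannot appreciably improve on (\ref{old}).

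\section{$P$ and $T$-odd interactions in atom}
We use the standard one-electron matrix elements \cite{Kh}. Between $s_{1/2}$ and $p_{1/2}$ states with effective principal quantum numbers $\nu_s$, $\nu_p$ they have the magnitude $h/(\nu_s\nu_p)^{3/2}$. In atomic units, the coefficients for the electron EDM and for the $P$-odd, $T$-even weak interaction are
\begin{equation}
h_d=\frac{4Z^3\alpha^2}{\gamma(4\gamma^2-1)}\,d_e,\qquad
h_w=\frac{G_Fm_e^2\alpha^2Z^2R}{4\sqrt2\,\pi}\,|Q_w| .
\label{h}
\end{equation}
Here $\gamma=\sqrt{1-Z^2\alpha^2}$, $G_Fm_e^2=3.05\cdot10^{-12}$, $R$ is the relativistic factor and $Q_w$ is the weak charge. For the $PT$-odd electron--nucleon interaction with constant $C_s$, the coefficient $h_s$ follows from $h_w$ when $|Q_w|$ is replaced by $2\gamma C_s$ times the mass number.

For cesium ($R=2.8$) this gives $h_d=16.4\,d_e$ and $h_s=1.88\cdot10^{-11}C_s$. For $^{174}$Yb ($R=5.0$, $|Q_w|=98$) it gives $h_d=43\,d_e$ and $h_w=2.2\cdot10^{-11}$.

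\section{Estimates for cesium and ytterbium}
\subsection{The $6s_{1/2}\to7s_{1/2}$ transition in cesium}
For circular polarization $\vec\epsilon$ the Stark amplitude is $\pm\beta E\,\vec\sigma\cdot\vec\epsilon$, with $\beta=27.0\,a_0^3$. The $PT$-odd amplitude is $p\,\vec\sigma\cdot\vec\epsilon$. Since $\|\vec\sigma\cdot\vec\epsilon\,\|=1$, equation (\ref{eta}) applies.

For a direct comparison we take the wave functions of \cite{BM},
\begin{align*}
|\widetilde{6s}\rangle&=|6s\rangle-(35\,|6p_{1/2}\rangle+10.5\,|7p_{1/2}\rangle)\,d_e/ea_0,\\
|\widetilde{7s}\rangle&=|7s\rangle+(27.7\,|6p_{1/2}\rangle-36.2\,|7p_{1/2}\rangle)\,d_e/ea_0,
\end{align*}
and the same radial integrals $\rho(6s,6p)=-5.535$, $\rho(7s,6p)=5.45$ and $\rho(7s,7p)=-12.30$. The angular integral is $1/3$, so
\begin{equation}
p=\tfrac13\bigl|27.7\rho(6s,6p)-35\rho(7s,6p)-10.5\rho(7s,7p)\bigr|\,d_e=71.6\,d_e .
\label{pCs}
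\end{equation}
The reduced matrix element is $\sqrt6\,p=175\,d_e$. In \cite{BM} the three terms are added with equal signs, and the reduced element is given as $72\,d_e$ in modulus. That choice of signs holds for imaginary mixing coefficients, whereas here they are real. The EDMs of the two states, $131\,d_e$ and $400\,d_e$ \cite{BM}, are unaffected, and $\delta=531\,d_eE$.

The background polarizability at 539 nm follows from known matrix elements \cite{Saf}. In atomic units, the $6p_{1/2}$ and $6p_{3/2}$ levels (reduced elements 4.50 and 6.34) contribute $-76$ and $-168$. The higher levels and the core contribute $+21$. Thus $\chi_0=-223\,a_0^3$ and $\sigma_R=1.68\cdot10^{-24}$ cm$^2$. With the $7s$ lifetime of 48.3 ns \cite{Toh} and $\sigma_0=\sigma_R$ we find
\begin{equation}
E_*=2.9\cdot10^7\ {\rm V/cm},\qquad
\Phi_{\max}=1.5\cdot10^{17}\,\frac{d_e}{e\,{\rm cm}} .
\end{equation}

The components $F=4\to3$, $4\to4$, $3\to3$ and $3\to4$ lie at 0, 2.18, 9.19 and 11.38 GHz. Their strengths are $21/64$, $15/64$, $7/64$ and $21/64$. We place the laser at $\Delta_1$ below the first component. Equations (\ref{eta}) and (\ref{voigt}) then give Table 1.

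\begin{table}[h]
\centering\small
\begin{tabular}{ccccccccc}
\hline
$E$, kV/cm&$\Gamma$&$\Delta_*$&$\Delta_1$&$S_1$&$S_2$&$\eta$&$|{\rm Re}\,\Phi|$&$\delta/\Gamma$\\
\hline
10&0.0033&1.96&2&0.259&0.104&0.72&$4.4\cdot10^{-10}$&$1.6\cdot10^{-12}$\\
100&0.0033&19.6&15&0.0525&0.00291&0.97&$6.0\cdot10^{-10}$&$1.6\cdot10^{-11}$\\
10&0.111&11.4&8&0.0875&0.00868&0.94&$1.0\cdot10^{-10}$&$4.6\cdot10^{-14}$\\
\hline
\end{tabular}
\caption{\it Rotation per absorption length in cesium for $d_e=4\cdot10^{-27}\,e$\,cm and $\sigma_0=\sigma_R$. The value of \cite{BM} is $3\cdot10^{-13}$. Frequencies, divided by $2\pi$, are in GHz. The first two rows have the natural width and $\Delta_D=0.415$ GHz (400 K). The last row has the dense vapor parameters of \cite{BM}, $\Delta_D=0.556$ GHz and $v=0.1$.}
\end{table}

At the field used in \cite{BM}, the first row is about 1500 times the earlier result. A factor 2.4 comes from (\ref{pCs}). The remaining factor of about 600 comes from the optimization and does not depend on $p$. The same row exceeds the limit (\ref{old}) by a factor of 280. With the collisional width assumed in \cite{BM} the total gain is still about 330.

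For the electron--nucleon interaction $p=71.6\,d_e\,h_s/h_d=8.2\cdot10^{-11}C_s\,ea_0$. The first row then gives $6.7\cdot10^{-4}C_s$ per absorption length, against $6.5\cdot10^{-7}C_s$ in \cite{BM}.

These gains require long paths. One absorption length corresponds to $Nl=(3\text{--}4)\cdot10^{23}$ cm$^{-2}$, or about 3 km in the dense vapor. Absorption by Cs$_2$ molecules is neglected here, as it is in \cite{BM}. It would raise $\sigma_0$, and $\Phi_{\max}$ falls as $\sigma_0^{-1/2}$.

\subsection{The $^1S_0\to{}^3D_1$ transition in ytterbium}
This line was proposed for parity violation experiments in \cite{DeM} and mentioned as a candidate in \cite{BM}. It needs a much smaller column density. The measured parameters are $\beta=2.2\cdot10^{-8}\,ea_0/({\rm V/cm})$ \cite{Stal} and $1/\Gamma=329$ ns \cite{Beloy}. The $P$-odd amplitude $\zeta$ in $^{174}$Yb satisfies $|\zeta/\beta|=23.9$ mV/cm \cite{Ant}.

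The parity mixing is dominated by the one-electron transition $5d6s\to5d6p$ \cite{DeM}. We therefore estimate
\begin{equation}
p\approx|\zeta|\,h_d/h_w\approx1.0\cdot10^3\,d_e .
\label{pYb}
\end{equation}
This scaling neglects other configurations and does not replace a many-body calculation. The angles below are proportional to it.

The $^1P_1$ level lies 579 cm$^{-1}$ above $^3D_1$ and has the reduced matrix element $\sqrt3\,d=4.15\,ea_0$ \cite{Tak}. It supplies almost all of $\chi_0\approx2.3\cdot10^3a_0^3$, which gives $\sigma_R=5.4\cdot10^{-22}$ cm$^2$.

The collisional wing of this strong line must be added. A pair of atoms at distance $r$ absorbs at the shift $-2d^2/r^3$, with mean square amplitude $2d^2/3$. Summing over pairs in the quasistatic approximation gives ${\rm Im}\,\chi\approx8\pi^2N\chi_0^2/9$. Hence $\sigma_0\approx\sigma_R(1+4\pi^2N/3k^3)$.

We take $N=10^{14}$ cm$^{-3}$ and $T=750$ K, so that $\sigma_0=7.4\cdot10^{-22}$ cm$^2$ and $\Delta_D/2\pi=0.66$ GHz. We use the natural width of the forbidden line. Collisions add less than 10\% to it if the broadening coefficient is below $3\cdot10^{-9}$ cm$^3$/s. The remaining parameters are those of \cite{Hg}: $E=100$ kV/cm, $l=100$ km and $d_e=1.1\cdot10^{-29}\,e$\,cm.

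Then $E_*=0.61$ MV/cm and $\Delta_*/2\pi=1.7$ GHz. At a detuning of 2.4 GHz we have $S_1=0.434$ and $S_2=0.215$ in the units of Table 1, so $\eta=0.91$ and
\begin{equation}
x=1.2,\qquad |{\rm Re}\,\Phi|\approx3\cdot10^{-12},\qquad |\phi|\approx4\cdot10^{-12}\ {\rm rad}.
\end{equation}
This is about 40 times the angle found for mercury in \cite{Hg}, and the absorption is smaller. At the limit on $d_e$ of \cite{JILA} the angle is $1.4\cdot10^{-12}$ rad.

\section{Discussion of experiment}
Resonators, amplifying media and squeezed light have been suggested to improve such measurements \cite{BM,beam2}. The quantity $\Phi_{\max}$ limits all of these schemes, provided that the gas responds linearly and the lost photons are not detected. To show this we apply the purification method \cite{Escher}, used for correlated phase and loss in \cite{Birchall}.

Let $c_\pm$ be the photon operators. To first order in $x$ and $\Phi$, a thin layer with transmission (\ref{Phi}) has the Kraus operators
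\[
K_0=1-\frac x2\sum_{\lambda=\pm}(1-2i\lambda\Phi)\,c_\lambda^\dagger c_\lambda,\qquad
K_\lambda=\sqrt x\,(1-i\lambda\Phi)\,c_\lambda .
\]
A prime will denote $\partial/\partial d_e$ at $d_e=0$. To order $x$,
\[
\sum_jK_j^\dagger K_j'=0,\qquad
\sum_jK_j'^\dagger K_j'=x|\Phi'|^2\sum_\lambda c_\lambda^\dagger c_\lambda .
\]
Let $\Psi$ be the joint pure state of light, apparatus and environment. The layer replaces it by $\sum_jK_j\Psi\otimes|j\rangle$. By the two identities, $\|\Psi'\|^2$ then grows by $|\Phi'|^2$ times the mean number of photons lost in the layer. All other elements of the setup are isometries independent of $d_e$, and they preserve $\|\Psi'\|$.

The Fisher information of any measurement is at most $4\|\Psi'\|^2$. Summing over layers and frequencies and using (\ref{main}), we find for the standard deviation of an unbiased estimate
\begin{equation}
\Delta d_e\ge\frac{1}{2\,(\Phi_{\max}/d_e)\sqrt{n}} ,
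\label{ql}
\end{equation}
where $n$ is the total mean number of lost photons.

Laser light at the detuning (\ref{opt}) reaches this limit in a critically coupled resonator, when photon noise dominates. The analogous property of absorption measurements was shown in \cite{Belsley}. Let $x\ll1$ refer to one round trip, and let the input mirror have amplitude reflectivity $e^{-x/2}$. On resonance the reflected amplitudes are
\[
\frac{e^{-x/2}-t_\pm}{1-e^{-x/2}t_\pm}=\mp\frac{i\Phi x}{2\sinh(x/2)}\simeq\mp i\Phi .
\]
Practically all $n$ incident photons are lost, and a field of amplitude $\Phi\sqrt n$ returns in the crossed polarization. Homodyne detection measures it with standard deviation $1/2$, which gives equality in (\ref{ql}).

In the ytterbium example, let the mirrors add one absorption length per 100 km. Then $|{\rm Re}\,\Phi|\approx1.7\cdot10^{-12}$. A lost power of 1 W during $10^6$ s corresponds to a shot noise of $\Delta d_e\approx2\cdot10^{-30}\,e$\,cm, about the statistical error of \cite{JILA}.

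The optimum also separates the signal from the ordinary Faraday effect. A longitudinal magnetic field $B$ adds a Zeeman term to ${\cal V}$, and so imitates an atomic EDM. On a $J=0\to1$ line the resulting rotation is even in $\Delta$ for any symmetric velocity distribution, while the interference signal is odd. The difference of the angles at $\pm\Delta$ thus doubles the signal and removes the Zeeman term.

A remainder arises because $B$ changes the interval between the Stark-mixed levels. It is equivalent to an amplitude
\[
p_B\approx\beta E\,\frac{(g_1-g_2)\mu_BB}{E_1-E_2},
\]
where $g_1-g_2\approx0.5$ is the difference of the Land\'e factors in ytterbium. At $E=100$ kV/cm a field of 1 fT, reversed together with $E$, imitates $d_e\approx5\cdot10^{-33}\,e$\,cm. On the mercury line of \cite{Hg}, where $\delta=285\,d_eE$, it imitates $2\cdot10^{-27}\,e$\,cm. To obtain this suppression the two detunings must be balanced to about $10^{-4}$.

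We have not analyzed other systematic effects. A strong longitudinal field in a long cell remains a serious technical problem, as in the earlier vapor proposals.

\section{Conclusion}
We have found the maximum (\ref{main}) of the $P,T$-odd rotation per absorption length near an isolated line in linear optics, and the detuning (\ref{opt}) at which it is reached. It is larger than the previously known value $\delta/\Gamma$ whenever the $PT$-odd transition amplitude is nonzero. On Stark-induced lines the gain is of order $E_*/E$. The same quantity fixes the quantum limit of sensitivity per lost photon.

For the $6S_{1/2}\to7S_{1/2}$ transition in cesium at 10 kV/cm, the rotation per absorption length limited by Rayleigh scattering is about 1500 times the estimate of \cite{BM} and 280 times $\delta/\Gamma$. For ytterbium vapor the estimated angle is about 40 times that of \cite{Hg}, with a much smaller magnetic background. A many-body calculation of the amplitude (\ref{pYb}) is needed to make this figure precise. The absolute angles calculated for cold beams of Tl, Pb and polar molecules \cite{beam1,beam2} remain larger than those obtained here.

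\end{document}
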